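\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\Score}{\mathrm{Score}}

\title{A Short Proof of the Sample Complexity of Mean Estimation\\ with Person-Level Differential Privacy}
\author{Claude}
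\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each person holds $m$ samples from a distribution on $\R^d$ whose $k$-th central moment is bounded in every direction. Agarwal, Kamath, Majid, Mouzakis, Silver, and Ullman proved that learning the mean to Euclidean error $\alpha$ with person-level $\eps$-differential privacy (DP) takes
\[
\tilde\Theta\left(\frac{d}{\alpha^2 m}+\frac{d}{\alpha\sqrt m\,\eps}+\frac{d}{\alpha^{k/(k-1)}m\eps}+\frac d\eps\right)
\]
people, and that an efficient algorithm attains this bound under approximate DP. We give a short proof of their upper and lower bounds. Each upper bound comes from a one-stage estimator, with no coarse estimate, no iterative refinement, and no multivariate tail bound beyond Chebyshev's inequality. The analysis rests on one scalar quantity, the expected amount by which a projection of a person's average overshoots a threshold. One Gaussian calculation gives the first three terms of the lower bound.
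\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In person-level private mean estimation, $n$ people each contribute $m$ independent samples from an unknown distribution $\cD$ on $\R^d$. An algorithm has to estimate the mean $\mu$ of $\cD$, and it has to be differentially private~\cite{DMNS06} with respect to replacing everything that one person contributed. The distribution may have heavy tails. The only assumption is that, for a known $k\ge2$,
\begin{equation}
\label{eq:moment}
\E_{X\sim\cD}\,|\ip{v,X-\mu}|^k\le1\qquad\text{for every unit vector }v.
\end{equation}

Agarwal et al.~\cite{AKMMSU25} determined the number of people needed, up to logarithmic factors. The hardest part of their theorem is the efficient estimator in high dimensions. That estimator locates the mean roughly with private histograms, improves the location over several rounds of clipping and noising, and then clips and noises once more. Its analysis needs a sharp tail bound for averages of heavy-tailed vectors, and a bias bound that tracks the error of the clipping center. A recent improvement by Lowy~\cite{Lowy26} also uses iterative refinement.

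We show that one noisy weighted average is enough. The lemmas behind this also give the pure-DP upper bound in about a page.

\subsection{Results and Techniques}
\label{sec:results}

We prove the four results that make up the theorem of \cite{AKMMSU25}, and number them as that paper does. Say that an estimator \emph{succeeds} if, whenever $\cD$ satisfies \eqref{eq:moment}, its output is within Euclidean distance $\alpha$ of $\mu$ with probability at least $2/3$. Under pure DP we assume a known bound $\norm\mu\le R$, and $\tilde O$ hides logarithmic dependence on $R$.

\begin{theorem}[Informal, see Corollary~\ref{cor:oned}]
For $d=1$, an efficient $\eps$-DP estimator succeeds with
\[
n=\tilde O\left(\frac1{\alpha^2m}+\frac1{\alpha\sqrt m\,\eps}+\frac1{\alpha^{k/(k-1)}m\eps}+\frac1\eps\right).
\]
\end{theorem}

\begin{theorem}[Informal, see Theorem~\ref{thm:approx}]
\label{thm:approx-informal}
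For every $d$, an efficient $(\eps,\delta)$-DP estimator succeeds with
\[
n=\tilde O\left(\frac d{\alpha^2m}+\frac{d\sqrt{\log(1/\delta)}}{\alpha\sqrt m\,\eps}+\frac{d\sqrt{\log(1/\delta)}}{\alpha^{k/(k-1)}m\eps}+\frac{\log(1/\delta)}\eps\right).
\]
\end{theorem}

The only hidden logarithm in Theorem~\ref{thm:approx-informal} is a factor $\sqrt{\log(2m)}$ in the second term. In \cite{AKMMSU25} the last term is larger, namely $(d\log^{1/2}(1/\delta)+d^{1/2}\log^{3/2}(1/\delta))/\eps$. Its dependence on $d$ was first removed in \cite{Lowy26}, and our proof recovers that improvement.

\begin{theorem}[Informal, see Theorem~\ref{thm:pure}]
For every $d$, an inefficient $\eps$-DP estimator succeeds with
\[
n=\tilde O\left(\frac d{\alpha^2m}+\frac d{\alpha\sqrt m\,\eps}+\frac d{\alpha^{k/(k-1)}m\eps}+\frac d\eps\right).
\]
\end{theorem}

\begin{theorem}[Informal, see Theorem~\ref{thm:lower}]
If $0<\delta\le\min\{\eps/\sqrt d,\eps^2\}$, then every $(\eps,\delta)$-DP estimator that succeeds has
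\[
n=\Omega\left(\frac d{\alpha^2m}+\frac d{\alpha\sqrt m\,\eps}+\frac d{\alpha^{k/(k-1)}m\eps}+\frac{\log(1/\delta)}\eps\right).
\]
Under pure DP the same holds with last term $d\log(R/\alpha)/\eps$.
\end{theorem}

All four results hold for every real $k\ge2$. The proofs cite only the basic properties of Laplace and Gaussian noise (Fact~\ref{fact:dp}) and the textbook symmetrization and contraction inequalities (Fact~\ref{fact:contraction}).

\subsection{Technical Overview}
\label{sec:overview}

Let $Y_i$ be the average of the samples of person $i$. The estimator of Theorem~\ref{thm:approx-informal} is the private averaging procedure of \cite{AL22,TCKMS22}, run with a radius $\rho$ that suits heavy tails.
\begin{enumerate}
\item \textbf{Weigh.} Give $Y_i$ a weight in $[0,1]$ according to how many of the $Y_j$ lie within $2\rho$ of it.
\item \textbf{Test.} Check privately that the total weight is large.
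\item \textbf{Release.} Add Gaussian noise of scale proportional to $\rho/n$ to the weighted average.
\end{enumerate}
Our contribution is the accuracy analysis, which has three parts.

\smallskip\noindent\textbf{Idea 1: Bound the Overshoot in One Dimension.}
We show that $\E(|\ip{v,Y_i-\mu}|-r)_+\lesssim\alpha$ for
\[
r\approx\sqrt{\frac{\log(2m)}m}+\frac1{m\alpha^{1/(k-1)}}.
\]
This takes one truncation and one exponential moment. The overshoot is a Lipschitz function of the projection, so the bound passes to the sample in all directions at once. The cost is the non-private error $\sqrt{d/(mn)}$.

\smallskip\noindent\textbf{Idea 2: A Far Point Overshoots in a Random Direction.}
Let $\rho=3r\sqrt d$. A point farther than $\rho$ from $\mu$ has expected overshoot at least $r$ along a random direction. So only an $O(\alpha/r)$ fraction of the points are far. In any fixed direction, a point contributes at most $r$ plus its overshoot. Hence reducing the weights of far points in any way moves the average by $O(r\cdot\alpha/r+\alpha)=O(\alpha)$. This argument (Lemma~\ref{lem:weights}) replaces both the multivariate tail bound and the bias bound of \cite{AKMMSU25}.

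\smallskip\noindent\textbf{Idea 3: A Weighted Average Has No Center.}
Clipping around a center $u$ replaces $Y$ by $wY+(1-w)u$ for some $w\in[0,1]$. The error then contains the term $(1-w)(u-\mu)$, and this term is the reason that the earlier algorithms improve $u$ repeatedly. Dividing by the total weight produces no such term, so one round suffices.

\subsection{Related Work}
\label{sec:related}

The case $m=1$ was studied by Barber and Duchi~\cite{BD14} and by Kamath, Singhal, and Ullman~\cite{KSU20}, whose efficient multivariate estimator discards the points outside a ball around a coarse estimate. Person-level mean estimation under other assumptions appears in \cite{LSAKKMS21,NME22,ZLSLWL24}.

The tools that we combine are known. Up to constants, Algorithm~\ref{alg:approx} and its privacy proof are the aggregation step of Ashtiani and Liaw~\cite{AL22}. That step is a weighted counterpart of the independently developed FriendlyCore~\cite{TCKMS22}, and follows the propose-test-release pattern~\cite{DL09}. Asi and Liu~\cite{AL24} used such filtering for person-level optimization with bounded gradients. Lemma~\ref{lem:scalar} uses the truncation method of Fuk and Nagaev~\cite{FN71}. Lemma~\ref{lem:weights} is a form of resilience in the sense of Steinhardt, Charikar, and Valiant~\cite{SCV18}, who also average over the sphere to pass from projections to norms. Contraction is a standard way to control all directions in robust mean estimation~\cite{Min18,LM21}.

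For pure DP, an exponential mechanism~\cite{MT07} whose score maximizes a robust univariate statistic over directions appears in \cite{LKKO21}, and a shell-by-shell volume comparison appears in \cite{HKMN23}. Our score is built from the derivative of the Huber loss, a loss that \cite{ZLSLWL24} used for person-level privacy.

The lower bound is a fingerprinting argument~\cite{BUV14,KLSU19} based on Stein's identity, as in \cite{CWZ23}. Padding a Gaussian with zeros to obtain heavy tails, and fingerprinting with a conjugate prior, both appear in work of Narayanan~\cite{Nar23}. The last term is the usual packing argument~\cite{HT10,NME22}. Agarwal et al.\ obtain their first three terms from lower bounds in \cite{Nar23,LSAKKMS21}, whereas we prove them directly. Their appendix also refines the pure-DP lower bound, by tracking the failure probability and allowing a smaller constant ratio $R/\alpha$. We do not reprove those refinements or their auxiliary tail bound.

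\subsubsection{Recent work of Lowy}

The closest later work is \cite{Lowy26}. Under \eqref{eq:moment}, it removes the $d/\eps$ term by modifying the refinement step of \cite{AKMMSU25} and showing that the errors of successive centers contract. Under moment bounds on the norm, it runs FriendlyCore to get a coarse center, clips around that center, and bounds the bias by a vector Fuk--Nagaev inequality. The clipping stage is there because FriendlyCore, at a radius comparable to the standard deviation, discards rare averages that matter for the mean. Lemma~\ref{lem:weights} shows that under \eqref{eq:moment} it is enough to enlarge the radius. Like FriendlyCore, our estimator computes all pairwise distances, so its running time is quadratic in $n$. Our lower bound works with the direction of the estimate, an idea that is also used in Lowy's lower bound for convex optimization.

\section{Preliminaries}
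\label{sec:prelim}

Norms are Euclidean, logarithms are natural, $x_+=\max\{x,0\}$, and $v$ always denotes a unit vector. The constants in $O_k$ and $\Omega_k$ depend only on $k$. Running times count operations on real numbers.

\subsection{Privacy Preliminaries}

Write $A\approx_{\eps,\delta}A'$ if $\Pr[A\in T]\le e^\eps\Pr[A'\in T]+\delta$ for every measurable $T$, and the same holds with $A$ and $A'$ exchanged.

\begin{definition}[Person-Level Differential Privacy]
Two datasets in $((\R^d)^m)^n$ are \emph{neighbors} if they agree outside the $m$ samples of one person. An algorithm $M$ is $(\eps,\delta)$-DP if $M(x)\approx_{\eps,\delta}M(x')$ for all neighbors $x,x'$. It is $\eps$-DP if this holds with $\delta=0$.
\end{definition}

\begin{fact}[{\cite[Theorems 3.6, 3.22, 3.16 and Proposition 2.1]{DR14}}]
\label{fact:dp}
Let $\eps,\delta\in(0,1)$.
\begin{enumerate}
\item If $|x-x'|\le h$ and $L\sim\Lap(h/\eps)$, then $x+L\approx_{\eps,0}x'+L$.
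\item If $\norm{x-x'}\le h$ and $\xi\sim\cN(0,\sigma^2I)$ with $\sigma=h\sqrt{2\log(2/\delta)}/\eps$, then $x+\xi\approx_{\eps,\delta}x'+\xi$.
\item Let $A,B$ be independent, and let $A',B'$ be independent. If $A\approx_{\eps,0}A'$ and $B\approx_{\eps,\delta}B'$, then $f(A,B)\approx_{2\eps,\delta}f(A',B')$ for every measurable $f$.
\end{enumerate}
\end{fact}

\subsection{Bounded Moments}

Let $\cP_k$ be the set of distributions on $\R^d$ that satisfy \eqref{eq:moment}. In the accuracy statements, all $nm$ samples are drawn independently from some $\cD\in\cP_k$ with mean $\mu$. We write $Y_i$ for the average of person $i$, and $Z_i=Y_i-\mu$. Every coordinate of a sample has variance at most $1$, so
\begin{equation}
\label{eq:variance}
\E\norm{Z_i}^2\le d/m.
\end{equation}

\begin{fact}[{Symmetrization and Contraction \cite[Lemma 6.3 and Theorem 4.12]{LT91}}]
\label{fact:contraction}
Let $Z_1,\dots,Z_n$ be i.i.d.\ square-integrable vectors in $\R^d$, and let $\eta_1,\dots,\eta_n$ be independent uniform signs. If $\phi:\R\to\R$ is $1$-Lipschitz and $\phi(0)=0$, then
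\[
\E\sup_v\Big|\sum_i\big(\phi(\ip{v,Z_i})-\E\phi(\ip{v,Z_i})\big)\Big|^2
\le4\,\E\sup_v\Big|\sum_i\eta_i\phi(\ip{v,Z_i})\Big|^2
\le16\,\E\Big\lVert\sum_i\eta_iZ_i\Big\rVert^2.
\]
The right-hand side equals $16n\,\E\norm{Z_1}^2$.
\end{fact}

\section{Technical Lemmata: Bounding the Overshoot}
\label{sec:overshoot}

For $a>0$, define the threshold
\begin{equation}
\label{eq:r}
r(a)=C_k\left(\sqrt{\frac{\log(2m)}m}+\frac1{m\,a^{1/(k-1)}}\right),
\end{equation}
where $C_k\ge4$ is a sufficiently large constant that depends only on $k$.

\subsection{One Dimension}

\begin{lemma}[Overshoot of an Average]
\label{lem:scalar}
Let $X_1,\dots,X_m$ be i.i.d.\ real random variables with $\E X_j=0$ and $\E|X_j|^k\le1$. If $r\ge r(a)$, then $\E\big(|\frac1m\sum_jX_j|-r\big)_+\le a/2$.
\end{lemma}

\begin{proof}
Put $S=\sum_jX_j$ and $s=mr$. It suffices to prove
\begin{equation}
\label{eq:onesided}
\E(S-s)_+\le B_k\,m\,s^{1-k}
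\end{equation}
for a constant $B_k$ that does not depend on $C_k$. Indeed, applying this to $S$ and $-S$ and dividing by $m$ bounds the overshoot by $2B_ks^{1-k}\le2B_kC_k^{1-k}a\le a/2$.

For $k=2$, \eqref{eq:onesided} follows from $(S-s)_+\le S^2/s$. For $k>2$, set
\[
\lambda=\frac{(k+1)\log s}s,\qquad\tau=\frac{k-2}{2(k+1)}\,s,\qquad\text{so that}\quad e^{\lambda\tau}=s^{(k-2)/2}.
\]
Since $s\ge C_k\sqrt{m\log(2m)}$ and $s^2/\log s$ increases for $s\ge2$, we have $s\ge C_k/2$ and $s^2/\log s\ge C_k^2m/(1+2\log C_k)$. So for $C_k$ large enough,
\begin{equation}
\label{eq:lambda}
1/s\le\lambda\le1/\sqrt s\qquad\text{and}\qquad2m\lambda^2\le\log s.
\end{equation}

Let $X_j'=\min\{X_j,\tau\}$ and $S'=\sum_jX_j'$. Then $\E X_j'\le0$ and $\E (X_j')^2\le1$. We use $e^x\le1+x+x^2$ when $x=\lambda X_j'\le1$, and $e^x\le e^{\lambda\tau}$ otherwise. Markov's inequality gives $\Pr[\lambda X_j>1]\le\lambda^k$, so
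\[
\E e^{\lambda X_j'}\le1+\lambda^2+\lambda^ke^{\lambda\tau}=1+\lambda^2+\lambda^2(\lambda\sqrt s)^{k-2}\le e^{2\lambda^2}.
\]
By $x_+\le e^{\lambda x}/\lambda$ and \eqref{eq:lambda},
\[
\E(S'-s)_+\le\lambda^{-1}e^{-\lambda s}e^{2m\lambda^2}\le s\cdot s^{-(k+1)}\cdot s=s^{1-k}.
\]
Finally, $S-S'=\sum_j(X_j-\tau)_+$ is nonnegative and has mean at most $m\tau^{1-k}$. Thus $\E(S-s)_+\le s^{1-k}+m\tau^{1-k}$, which proves \eqref{eq:onesided}.
\end{proof}

\subsection{High Dimensions}

We will bound the error of both estimators in terms of
\begin{equation}
\label{eq:Delta}
\Delta_r=\Big\lVert\frac1n\sum_{i=1}^nZ_i\Big\rVert+\sup_v\frac1n\sum_{i=1}^n\big(|\ip{v,Z_i}|-r\big)_+.
\end{equation}

\begin{lemma}[Overshoot of the Sample]
\label{lem:sample}
If $r\ge r(a)$ and $n\ge100d/(a^2m\beta)$, then $\Delta_r\le a$ with probability at least $1-\beta$.
\end{lemma}

\begin{proof}
Let $\phi(x)=(|x|-r)_+$. Lemma~\ref{lem:scalar} gives $\E\phi(\ip{v,Z_i})\le a/2$ for every $v$. Hence $\Delta_r\le a/2+Q$, where
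\[
Q=\Big\lVert\frac1n\sum_iZ_i\Big\rVert+\sup_v\Big|\frac1n\sum_i\big(\phi(\ip{v,Z_i})-\E\phi(\ip{v,Z_i})\big)\Big|.
\]
By \eqref{eq:variance} and Fact~\ref{fact:contraction}, $(\E Q^2)^{1/2}\le(1+4)\sqrt{d/(mn)}$. So $\Pr[Q>a/2]\le100d/(a^2mn)\le\beta$.
\end{proof}

The next lemma is the key step. It is deterministic, so the weights may depend on the data in any way.

\begin{lemma}[Down-Weighting Far Points]
\label{lem:weights}
Let $F=\{i:\norm{Z_i}>3r\sqrt d\}$. If $w_1,\dots,w_n\in[0,1]$ and $w_i=1$ for all $i\notin F$, then
\[
\Big\lVert\frac1n\sum_iw_iZ_i\Big\rVert\le2\Delta_r.
\]
\end{lemma}

\begin{proof}
Let $g\sim\cN(0,I_d)$ and $u=g/\norm g$. Since $u$ and $\norm g$ are independent, every $z\in\R^d$ satisfies
\[
\sqrt{2/\pi}\,\norm z=\E|\ip{g,z}|=\E\norm g\cdot\E|\ip{u,z}|\le\sqrt d\;\E|\ip{u,z}|.
\]
For $i\in F$ this gives $\E_u|\ip{u,Z_i}|\ge2r$, and so $\E_u(|\ip{u,Z_i}|-r)_+\ge r$. The supremum in \eqref{eq:Delta} is at least the average over $u$, so $r|F|/n\le\Delta_r$. Now for every $v$,
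\[
\frac1n\sum_iw_i\ip{v,Z_i}
\le\Big\lVert\frac1n\sum_iZ_i\Big\rVert+\frac1n\sum_{i\in F}|\ip{v,Z_i}|
\le\Delta_r+\frac{r|F|}n\le2\Delta_r,
\]
where the middle step uses $|x|\le(|x|-r)_++r$.
\end{proof}

\section{Mean Estimation with Approximate-DP}
\label{sec:approx}

This section proves the following guarantee for Algorithm~\ref{alg:approx}.

\begin{theorem}
\label{thm:approx}
Let $k\ge2$, $\alpha>0$, $\eps\in(0,1]$, and $\delta\in(0,1)$. Algorithm~\ref{alg:approx} is $(\eps,\delta)$-DP and runs in time $O(nmd+n^2d)$. There is
\[
n_0=O_k\left(\frac d{\alpha^2m}+\frac{d\sqrt{\log(2m)\log(2/\delta)}}{\alpha\sqrt m\,\eps}+\frac{d\sqrt{\log(2/\delta)}}{\alpha^{k/(k-1)}m\eps}+\frac{\log(2/\delta)}\eps\right)
\]
such that, for all $n\ge n_0$ and $\cD\in\cP_k$, with probability at least $2/3$ it returns $\hat\mu$ with $\norm{\hat\mu-\mu}\le\alpha$.
\end{theorem}

The target $\alpha$ need not be supplied, since one can use the smallest $\alpha$ for which $n\ge n_0$.

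\begin{algorithm}[htb]
\caption{Noisy Weighted Average}
\label{alg:approx}
\textbf{Input:} Person averages $Y_1,\dots,Y_n\in\R^d$. Parameters $m,k,\alpha,\eps,\delta$.\\
\textbf{Output:} $\hat\mu\in\R^d$, or $\bot$.
\begin{algorithmic}[1]
\State If $n<56\log(2/\delta)/\eps$, return $\bot$.
\State Let $r=r(\alpha/5)$, $\rho=3r\sqrt d$, and $\sigma=256\rho\sqrt{2\log(2/\delta)}/(n\eps)$.
\State For each $i$, let $N_i=|\{j\in[n]:\norm{Y_i-Y_j}\le2\rho\}|$ and $w_i=\min\{1,(6N_i/n-4)_+\}$.
\State Let $W=\sum_iw_i$ and $c=\frac1W\sum_iw_iY_i$, with $c=0$ if $W=0$.
\State Draw $L\sim\Lap(14/\eps)$ and $\xi\sim\cN(0,\sigma^2I_d)$ independently.
\State If $W+L\le n/2$, return $\bot$. Otherwise return $\hat\mu=c+\xi$.
\end{algorithmic}
\end{algorithm}

Note that $w_i>0$ exactly when $N_i>2n/3$, and $w_i=1$ exactly when $N_i\ge5n/6$.

\begin{lemma}[Privacy]
\label{lem:privacy}
Algorithm~\ref{alg:approx} is $(\eps,\delta)$-DP.
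\end{lemma}

\begin{proof}
We may assume $n\ge56\log(2/\delta)/\eps>28$. Take two datasets that differ in person $\ell$, and mark the quantities of the second with primes. Let $A$ and $A'$ be the two outputs. By symmetry it suffices to show $\Pr[A\in T]\le e^\eps\Pr[A'\in T]+\delta$. For $i\ne\ell$ we have $|N_i-N_i'|\le1$, so
\[
\sum_{i\ne\ell}|w_i-w_i'|\le6,\qquad|W-W'|\le7,\qquad W+L\approx_{\eps/2,0}W'+L.
\]

\emph{Case 1: $W<n/4$.} The test is passed with probability at most $\Pr[L>n/4]\le e^{-\eps n/56}\le\delta$. If $\bot\notin T$, then $\Pr[A\in T]\le\delta$. If $\bot\in T$, then
\[
\Pr[A\in T]\le\Pr[W+L\le n/2]+\delta\le e^{\eps/2}\Pr[W'+L\le n/2]+\delta\le e^\eps\Pr[A'\in T]+\delta.
\]

\emph{Case 2: $W\ge n/4$.} Then $W'>0$. Call $Y_i$ \emph{active} if $w_i>0$, and $Y_i'$ active if $w_i'>0$. An active point is within $2\rho$ of more than $2n/3-1\ge(n-1)/2$ of the $n-1$ shared points. So any two active points are within $2\rho$ of a common point, and within $4\rho$ of each other. Since $c'$ is a convex combination of active points, it is within $4\rho$ of each of them. Using $\sum_iw_i'(Y_i'-c')=0$,
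\[
W(c-c')=\sum_{i\ne\ell}(w_i-w_i')(Y_i-c')+w_\ell(Y_\ell-c')-w_\ell'(Y_\ell'-c').
\]
Only active points have nonzero coefficients here, so $\norm{c-c'}\le(6+2)\cdot4\rho/W\le128\rho/n$. Hence $c+\xi\approx_{\eps/2,\delta}c'+\xi$. The output is a function of $(W+L,c+\xi)$, and Fact~\ref{fact:dp} gives $A\approx_{\eps,\delta}A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Privacy is Lemma~\ref{lem:privacy}. The running time is that of forming the averages and their pairwise distances.

For accuracy, let $F=\{i:\norm{Z_i}>\rho\}$. When $n\ge n_0$, the algorithm gets past its first line, and each of the following events fails with probability at most $1/12$.
\begin{enumerate}
\item $\Delta_r\le\alpha/5$. This is Lemma~\ref{lem:sample}, using the first term of $n_0$.
\item $|F|\le n/6$. By \eqref{eq:variance} and $C_k\ge4$, we have $\Pr[i\in F]\le1/(9mr^2)\le1/72$. Now apply Markov's inequality to $|F|$.
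\item $L>-n/3$. This fails with probability $\frac12e^{-\eps n/42}$, which is small by the last term of $n_0$.
\item $\norm\xi\le\alpha/2$. By Markov's inequality it suffices that $\sigma\sqrt{12d}\le\alpha/2$. This holds once $n$ exceeds a constant times $dr\sqrt{\log(2/\delta)}/(\alpha\eps)$, which by \eqref{eq:r} gives the two middle terms of $n_0$.
\end{enumerate}
Suppose that all four hold. The points outside $F$ number at least $5n/6$ and are pairwise within $2\rho$, so they all have weight $1$. Thus $W\ge5n/6$ and $W+L>n/2$. By Lemma~\ref{lem:weights},
\[
\norm{\hat\mu-\mu}\le\frac nW\Big\lVert\frac1n\sum_iw_iZ_i\Big\rVert+\norm\xi\le\frac65\cdot\frac{2\alpha}5+\frac\alpha2<\alpha.\qedhere
\]
\end{proof}

\section{Mean Estimation with Pure-DP}
\label{sec:pure}

Under pure DP we draw one sample from an exponential mechanism.

\begin{theorem}
\label{thm:pure}
Let $k\ge2$, $\alpha,\eps,R>0$, and $\beta\in(0,1)$. Algorithm~\ref{alg:pure} is $\eps$-DP. There is
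\[
n_0=O_k\left(\frac d{\alpha^2m\beta}+\frac{d+\log\frac1\beta}\eps\left(\frac{\sqrt{\log(2m)}}{\alpha\sqrt m}+\frac1{\alpha^{k/(k-1)}m}\right)+\frac{d\log(2+\frac R\alpha)+\log\frac1\beta}\eps\right)
\]
such that, for all $n\ge n_0$ and all $\cD\in\cP_k$ with $\norm\mu\le R$, its output satisfies $\norm{\hat\mu-\mu}\le\alpha$ with probability at least $1-\beta$.
\end{theorem}

The last term in \cite{AKMMSU25} has $Rm$ inside the logarithm, in place of $R/\alpha$. That form follows from $\log(2+R/\alpha)\le\log(2+R\sqrt m)+1/(\alpha\sqrt m)$, whose last summand is absorbed by the middle term of $n_0$.

\begin{algorithm}[htb]
\caption{Exponential Mechanism with Clipped Residuals}
\label{alg:pure}
\textbf{Input:} Person averages $Y_1,\dots,Y_n\in\R^d$. Parameters $m,k,\alpha,\eps,R$.\\
\textbf{Output:} $\hat\mu\in\R^d$.
\begin{algorithmic}[1]
\State Let $a=\alpha/6$, $r=\max\{r(a),6a\}$, and $\lambda=\eps n/(8r)$.
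\State Let $\psi(x)$ be the point of $[-2r,2r]$ closest to $x$.
\State Define $\Score(\theta)=\sup_v\frac1n\sum_i\psi(\ip{v,Y_i-\theta})$.
\State Return $\hat\mu$ drawn from $\{\theta:\norm\theta\le R+a\}$ with density proportional to $e^{-\lambda\,\Score(\theta)}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[The Score Measures Distance]
\label{lem:score}
Every $\theta$ has $\Score(\theta)\ge\min\{\norm{\theta-\mu},r\}-\Delta_r$. If $\norm{\theta-\mu}\le r$, then also $\Score(\theta)\le\norm{\theta-\mu}+\Delta_r$.
\end{lemma}

\begin{proof}
Let $h_v(t)=\frac1n\sum_i\psi(\ip{v,Z_i}+t)$, so that $\Score(\theta)=\sup_vh_v(\ip{v,\mu-\theta})$. For $|t|\le r$,
\[
|\psi(x+t)-(x+t)|=(|x+t|-2r)_+\le(|x|-r)_+,
\]
and therefore $|h_v(t)-t|\le\Delta_r$. This gives the upper bound. For the lower bound, choose $v$ with $\ip{v,\mu-\theta}=\norm{\theta-\mu}$. Since $h_v$ is nondecreasing, $\Score(\theta)\ge h_v(t)\ge t-\Delta_r$ for $t=\min\{\norm{\theta-\mu},r\}$.
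\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Replacing one person changes every score by at most $4r/n$. So the unnormalized density and its integral each change by a factor of at most $e^{\eps/2}$, which proves privacy.

By Lemma~\ref{lem:sample}, $\Delta_r\le a$ with probability at least $1-\beta/2$. Fix such a dataset, and let $V$ be the volume of a ball of radius $a$. Lemma~\ref{lem:score} gives three estimates.
\begin{itemize}
\item The ball of radius $a$ around $\mu$ lies in the domain, and its points have score at most $2a$. So the normalizing integral is at least $Ve^{-2\lambda a}$.
\item The points with $ja<\norm{\theta-\mu}\le\min\{(j+1)a,r\}$ have volume at most $(j+1)^dV\le e^{jd}V$ and score at least $(j-1)a$.
\item The points of the domain with $\norm{\theta-\mu}>r$ have volume at most $(1+R/a)^dV$ and score at least $r-a$.
\end{itemize}
Since $j-3\ge j/2$ for $j\ge6$, and $r-3a\ge r/2$, it follows that
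\[
\Pr\big[\norm{\hat\mu-\mu}>6a\big]\le\sum_{j\ge6}e^{-j(\lambda a/2-d)}+(1+R/a)^de^{-\lambda r/2}.
\]
Each of the two terms is at most $\beta/4$ once
\[
\frac{\eps na}{16r}\ge d+\log\frac4\beta\qquad\text{and}\qquad\frac{\eps n}{16}\ge d\log\Big(1+\frac Ra\Big)+\log\frac4\beta.
\]
As $r/a\le r(a)/a+6$, both conditions hold for $n\ge n_0$.
\end{proof}

\begin{corollary}[One Dimension]
\label{cor:oned}
For $d=1$, the guarantee of Theorem~\ref{thm:pure} is attained in time $O(nm+n\log n)$.
\end{corollary}

\begin{proof}
Here $\Score(\theta)=|\frac1n\sum_i\psi(Y_i-\theta)|$. This function is piecewise linear with $O(n)$ pieces, which are found by sorting the points $Y_i\pm2r$ and sweeping through them. On each piece the density integrates in closed form. Choose a piece in proportion to its mass, and invert the distribution function on it.
\end{proof}

\section{Lower Bounds for Bounded \texorpdfstring{$k$}{k}-th Moments}
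\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $k\ge2$, $\alpha>0$, $\eps\in(0,1]$, and $400\alpha\le R\le\infty$. Suppose that $M$ is $(\eps,\delta)$-DP, and that for every $\cD\in\cP_k$ with $\norm\mu\le R$ its output is within $\alpha$ of $\mu$ with probability at least $2/3$.
\begin{enumerate}
\item If $0\le\delta\le\eps/\sqrt d$, then
\[
n=\Omega_k\left(\frac d{\alpha^2m}+\frac d{\alpha\sqrt m\,\eps}+\frac d{\alpha^{k/(k-1)}m\eps}\right).
\]
\item If $\delta=0$, then $n\ge d\log(R/\alpha)/(2\eps)$. If $R=\infty$ and $0<\delta\le\eps^2$, then $n\ge\log(1/\delta)/(4\eps)$.
\end{enumerate}
\end{theorem}

The corresponding theorem of \cite{AKMMSU25} has $R=\infty$ and requires $\delta$ to be at most a large power of $\alpha\eps/d$, so its range of parameters is covered. The three terms of the first part all come from the next lemma. Let $K=24(\sqrt k+16)$.

\begin{lemma}[Fingerprinting]
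\label{lem:fingerprint}
Let $M$ be as in Theorem~\ref{thm:lower}, with $\delta\le\eps/\sqrt d$. Let $p\in(0,1]$ and $t>0$ satisfy $p^{1-1/k}t=K\alpha$, and suppose that $p=1$ or $t=1$. Then
\[
\frac d{12t}\le\min\big\{\sqrt{nmd},\ 3\eps n\sqrt m,\ 3\eps nmp\big\}.
\]
\end{lemma}

\begin{proof}
Draw $z\sim\cN(0,I_d/d)$, $b_{ij}\sim\mathrm{Bernoulli}(p)$, and $g_{ij}\sim\cN(0,I_d)$, all independently. Let the $j$-th sample of person $i$ be
\[
X_{ij}=s\,b_{ij}(tz+g_{ij}),\qquad s=\frac{p^{-1/k}}{\sqrt k+16}.
\]
Given $z$, the samples are i.i.d.\ with mean $\mu=sptz=24\alpha z$, and $X_{ij}-\mu=s(b_{ij}g_{ij}+(b_{ij}-p)tz)$. A standard Gaussian has $L_k$ norm at most $\sqrt k$, and $\E|b_{ij}-p|^k\le p(1-p)$. So if $\norm z\le16$, every projection of $X_{ij}-\mu$ has $L_k$ norm at most
\[
sp^{1/k}\big(\sqrt k+16t(1-p)^{1/k}\big)\le1,
\]
and $\norm\mu\le R$. The accuracy guarantee of $M$ therefore applies whenever $\norm z\le16$.

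\smallskip\noindent\textbf{Accuracy forces correlation.}
Let $\hat\mu$ be the output and $U=\hat\mu/\norm{\hat\mu}$, taking $U$ to be a fixed unit vector if this is undefined. If $\norm{\hat\mu-\mu}\le\alpha$, then $\ip{U,\mu}\ge\norm{\hat\mu}-\alpha\ge\norm\mu-2\alpha$, that is, $\ip{U,z}\ge\norm z-\frac1{12}$. In all cases $\ip{U,z}\ge-\norm z$. Hence $\E[\ip{U,z}\mid z]$ is at least $\frac13\norm z-\frac1{12}$ when $\norm z\le16$, and at least $-\norm z\ge\frac13\norm z-\frac1{12}\norm z^2$ otherwise. Now $\E\norm z^2=1$ and $\E\norm z\ge d^{-1/2}\sum_l\E|z_l|=\sqrt{2/\pi}>\frac34$, so
\[
\E\ip{U,z}\ge\frac14-\frac1{12}-\frac1{12}=\frac1{12}.
\]

Let $G_i=\sum_jb_{ij}g_{ij}$ and $H=\sum_iG_i-(d/t)z$. Given $b=(b_{ij})$, the vector $H$ and the samples are jointly Gaussian and centered. If $b_{ij}=0$, then $X_{ij}=0$. If $b_{ij}=1$, the cross-covariance of $H$ and $tz+g_{ij}$ is $I_d-(d/t)(t/d)I_d=0$. So, given $b$, the vector $H$ is independent of the dataset, and hence of $U$. Thus $\E\ip{U,H}=0$, which means that
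\begin{equation}
\label{eq:correlation}
\sum_i\E\ip{U,G_i}=\frac dt\,\E\ip{U,z}\ge\frac d{12t}.
\end{equation}
The left-hand side is at most $\E\norm{\sum_iG_i}\le\sqrt{nmd}$. This is the first bound.

\smallskip\noindent\textbf{Privacy limits correlation.}
Fix $i$, and let $U'$ be computed like $U$ after the samples of person $i$ are replaced by zeros. For fixed $z,b,g$ and any function $f$ with values in $[0,B]$, integrating the privacy inequality over the level sets of $f$ gives
\[
e^{-\eps}\,\E f(U')-\delta B\le\E f(U)\le e^\eps\,\E f(U')+\delta B.
\]
Apply the upper bound to $f(u)=\ip{u,G_i}_+$ and the lower bound to $f(u)=(-\ip{u,G_i})_+$, with $B=\norm{G_i}$. Put $m_i=\sum_jb_{ij}$. Given $b$, the vector $G_i\sim\cN(0,m_iI_d)$ is independent of $U'$, so $\ip{U',G_i}\sim\cN(0,m_i)$. Subtracting the two bounds and averaging over $z$ and $g$,
\[
\E[\ip{U,G_i}\mid b]\le(e^\eps-e^{-\eps})\sqrt{\frac{m_i}{2\pi}}+2\delta\sqrt{m_id}\le3\eps\sqrt{m_i}.
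\]
Since $m_i$ is an integer in $[0,m]$ with mean $mp$, we have $\E\sqrt{m_i}\le\min\{\sqrt m,mp\}$. Substituting into \eqref{eq:correlation} gives the other two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Part 1.} Lemma~\ref{lem:fingerprint} with $p=1$ and $t=K\alpha$ gives the first two terms. If $K\alpha\le1$, the lemma with $t=1$ and $p=(K\alpha)^{k/(k-1)}$ gives the third. If $K\alpha>1$, the third term is at most $K$ times the second.

\emph{Part 2.} Take $N$ points in the ball of radius $R$ at pairwise distances at least $3\alpha$. A maximal such set has $N\ge(R/(3\alpha))^d$ by comparing volumes, and $N$ can be arbitrarily large if $R=\infty$. The balls of radius $\alpha$ around these points are disjoint. So one of them, centered at $x$ say, contains the output of $M$ on the all-zero dataset with probability at most $1/N$. The point mass at $x$ lies in $\cP_k$, so this probability is at least $2/3$ on the dataset whose samples all equal $x$. Changing the $n$ people one at a time gives
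\[
\frac23\le\frac{e^{n\eps}}N+\delta\sum_{j=0}^{n-1}e^{j\eps}\le\frac{e^{n\eps}}N+\frac\delta\eps\,(e^{n\eps}-1).
\]
If $\delta=0$, then $e^{n\eps}\ge\frac23(R/(3\alpha))^d\ge(R/\alpha)^{d/2}$, because $R\ge400\alpha$. If $R=\infty$ and $0<\delta\le\eps^2$, letting $N\to\infty$ gives $e^{n\eps}\ge1+\frac23\delta^{-1/2}\ge\delta^{-1/4}$.
\end{proof}

\end{document}
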